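# A short proof of the Wright–Fisher limit for finite voter models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Choi and Cox proved that the density of a voter model on a large finite set converges to the Wright–Fisher diffusion if and only if a mean-field condition holds. They verified that condition under a mixing-time hypothesis and under a spectral-gap hypothesis. We give a short, self-contained proof of both results. The main step uses one test function, which weights each discordant pair of sites by the mean meeting time of the time-reversed chain. The proof treats both hypotheses at once, removes the logarithmic factor from the second, allows arbitrary initial laws, and gives an explicit error bound.

## 1. Introduction

### 1.1 Setting

Let $q$ be an irreducible $Q$-matrix on a finite set $E$ with $|E|\ge2$. Let $\pi$ be its stationary law and $q_t=e^{tq}$ its semigroup. In the voter model $(\xi_t)$ on $\{0,1\}^E$, site $x$ copies the opinion of site $y\neq x$ at rate $q(x,y)$. Put

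$$
p(\xi)=\sum_x\pi(x)\xi(x),\qquad H=p(1-p),\qquad
\Gamma(\xi)=\sum_{x\ne y}\pi(x)^2q(x,y)\big(\xi(x)-\xi(y)\big)^2 .
$$

In the notation of [6], $p=p_1$ and $\Gamma=\nu(\mathbf 1)(p_{10}+p_{01})$.

For a path $y$, write $B_t(y)=\int_0^ty_s(1-y_s)\,ds$. Given a time scale $\gamma>0$, define

$$
Y_t=p(\xi_{\gamma t}),\qquad A_t=\gamma\int_0^t\Gamma(\xi_{\gamma s})\,ds,\qquad V_t=A_t-B_t(Y).
$$

We consider a sequence of such models and time scales, indexed by $n$, and usually suppress the index. The two properties of interest are the following.

* **(MF)** For every $T>0$, $V_T\to0$ in probability. This is the mean-field condition of [6].
* **(WF)** $Y$ converges in law, in the Skorokhod $J_1$ topology, to a Wright–Fisher diffusion, that is, a diffusion on $[0,1]$ with generator $\frac12x(1-x)\frac{d^2}{dx^2}$.

Let $M\ge0$ be the first meeting time of two independent $q$-chains started from $\pi\otimes\pi$. Set

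$$
t_{\rm meet}=\mathbb E M,\qquad \pi_{\rm diag}=\sum_x\pi(x)^2,
$$

$$
d(t)=\max_x\frac12\sum_y|q_t(x,y)-\pi(y)|,\qquad t_{\rm mix}=\inf\Big\{t:d(t)\le\frac1{2e}\Big\}.
$$

Also let $\pi_{\max}=\max_x\pi(x)$ and $q_{\max}=\max_x|q(x,x)|$. For reversible $q$, let $g$ be the spectral gap.

### 1.2 Previous results

The main results of Chen, Choi and Cox are Theorems 2.1 and 2.2 of [6]. (We use the numbering of the arXiv version.)

**Theorem A** (Chen–Choi–Cox). *Start the voter models from the Bernoulli product law of density $u\in[0,1]$.*

**(a)** *If $\pi_{\rm diag}\to0$, then for any time scales, (MF) holds if and only if (WF) holds with the limit started at $u$.*

**(b)** *Both hold with $\gamma=t_{\rm meet}$ if $\pi_{\rm diag}\to0$ and one of the following conditions is satisfied:*

* *(i) $t_{\rm mix}/t_{\rm meet}\to0$;*
* *(ii) the chains are reversible and $\log(e\vee t_{\rm meet}\pi_{\max}q_{\max})/(g\,t_{\rm meet})\to0$.*

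Earlier, Cox [8] obtained the limit on tori. Oliveira [10] proved related limit theorems for coalescence and consensus times under mixing hypotheses.

The simplest proof of Theorem A known to me is the original one, in Sections 3–6 of [6]. The extensions to Fleming–Viot limits [7] and to dynamic graphs [5] follow the same strategy. For part (b), that proof has four stages:

1. It invokes exponential approximation theorems for hitting times, from [2] for (i) and from [3] for (ii).
2. It converts them into tail asymptotics for the meeting time of two chains started at neighbouring sites.
3. It chooses an intermediate time scale and proves a decorrelation estimate on that scale, separately for (i) and (ii).
4. It bounds $V_T$ by conditioning on the recent past and estimating four covariance terms.

For part (a), it uses limit theorems for semimartingales and their quadratic variations.

### 1.3 What is new

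We replace all four stages by a direct finite-dimensional computation, which uses no exponential approximation and no intermediate time scale. Define

$$
\rho(t)=\max\big\{\|q_tf\|_{L^2(\pi)}:\ \pi(f)=0,\ \|f\|_{L^2(\pi)}=1\big\},\qquad
\tau=\inf_{t>0}\frac{t}{1-\rho(t)} .
$$

For $t>0$ we have $\rho(t)<1$, by Jensen's inequality and the positivity of all entries of $q_t$. The number $\tau$ is a relaxation time that also makes sense for non-reversible chains.

**Theorem 1.** *For every irreducible $q$ and every initial law, with $\gamma=t_{\rm meet}$,*

$$
\pi_{\rm diag}\le\frac{\tau}{t_{\rm meet}},\qquad\qquad
\sup_{T\ge0}\mathbb E V_T^2\le3\sqrt{\frac{\tau}{t_{\rm meet}}}.
$$

*Moreover $\tau\le8\,t_{\rm mix}$, and $\tau=1/g$ if $q$ is reversible.*

**Theorem 2.** *Suppose that $\pi_{\rm diag}\to0$ and that $Y_0$ converges in law. Then, for any time scales, (MF) and (WF) are equivalent.*

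These two theorems immediately give the following.

**Corollary 3.** *If $\tau/t_{\rm meet}\to0$ and $Y_0$ converges in law, then (MF) and (WF) hold with $\gamma=t_{\rm meet}$.*

**Deduction of Theorem A.** Under the Bernoulli law, $Y_0$ has mean $u$ and variance $u(1-u)\pi_{\rm diag}$, so $Y_0\to u$ in probability. Thus Theorem 2 gives (a). Condition (i) implies $\tau/t_{\rm meet}\to0$ because $\tau\le8t_{\rm mix}$. Condition (ii) implies it because $\tau=1/g$ and the logarithm is at least $1$. Thus Corollary 3 gives (b). ∎

Theorem 1 and its proof are the main contribution. They show that the assumption $\pi_{\rm diag}\to0$ in (b) is redundant. They also show that for reversible chains it suffices that $g\,t_{\rm meet}\to\infty$. This is the condition suggested by Aldous and Fill [3], to which (ii) reduces when $t_{\rm meet}\pi_{\max}q_{\max}$ is bounded.

The statement of Theorem 2 is essentially that of [6], where general initial laws are discussed at the end of Section 5. We prove it directly in Section 4. Section 5 contains two complements that are not needed for Theorem A.

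**Sources of ideas.** Correcting a test function by the solution of a Poisson equation is the classical perturbed test function method [9, 11]. The linear equations for mean meeting times are a standard tool in evolutionary graph theory [4]. That mean hitting times of rapidly relaxing chains are nearly constant is a classical principle [2, 3]. The parameter $1/\tau$ is a continuous-time variant of Paulin's pseudo-spectral gap [12]. The proof that (MF) implies (WF) is the usual diffusion approximation argument; compare [9, Section 7.4].

## 2. Preliminaries

Replacing $q$ by $\gamma q$ leaves $\pi$ unchanged, multiplies $\Gamma$ by $\gamma$, and divides $M$, $t_{\rm meet}$, $t_{\rm mix}$ and $\tau$ by $\gamma$. **We therefore take $\gamma=1$ in all proofs.**

Let $L$ be the generator of the voter model and $(\mathcal F_t)$ its filtration. By Dynkin's formula, $f(\xi_t)-\int_0^tLf(\xi_s)\,ds$ is a martingale for every $f$.

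When $x$ copies $y$, the density $p$ changes by $\pi(x)(\xi(y)-\xi(x))$. Since $\pi q=0$, it follows that

$$
Lp=0,\qquad L(p^2)=\Gamma,\qquad LH=-\Gamma. \tag{1}
$$

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(E^2,\pi\otimes\pi)$. Let $Q=q\otimes I+I\otimes q$ be the generator of two independent $q$-chains. Put

$$
D_\xi(x,y)=\xi(x)\big(1-\xi(y)\big).
$$

The function $D_\xi$ vanishes on the diagonal, and $\langle1,D_\xi\rangle=\|D_\xi\|^2=H(\xi)\le\frac14$.

Fix $x\ne y$. If $x$ copies $z$, then $D_\xi(x,y)$ becomes $D_\xi(z,y)$. If $y$ copies $z$, it becomes $D_\xi(x,z)$. Hence, with $L$ acting on $\xi$ and $Q$ acting on $(x,y)$,

$$
LD_\xi(x,y)=QD_\xi(x,y)\qquad(x\ne y). \tag{2}
$$

Finally, for any function $R$ of the configuration,

$$
\mathbb E\Big(\int_0^TLR(\xi_s)\,ds\Big)^2\le4\,\|R\|_\infty\,\mathbb E\int_0^T|LR(\xi_s)|\,ds. \tag{3}
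$$

Indeed, by conditioning on $\mathcal F_s$ and using Dynkin's formula, the left side equals

$$
2\,\mathbb E\int_0^TLR(\xi_s)\int_s^TLR(\xi_r)\,dr\,ds
=2\,\mathbb E\int_0^TLR(\xi_s)\big[R(\xi_T)-R(\xi_s)\big]\,ds .
$$

## 3. Proof of Theorem 1

Here our normalisation is $\gamma=t_{\rm meet}=1$, and $V_T=\int_0^T(\Gamma-H)(\xi_s)\,ds$. In view of (3), we look for a uniformly small function $R$ with $LR=\Gamma-H$.

### Step 1. The weights

The adjoint $Q^*$ generates two independent copies of the time-reversed chain, whose rates are $q^*(x,y)=\pi(y)q(y,x)/\pi(x)$. Let $h(x,y)$ be the mean meeting time of these two copies started from $(x,y)$. It is finite by irreducibility. We have $h\ge0$ and $h=0$ on the diagonal, and first-step analysis gives $Q^*h=-1$ off the diagonal. Consequently

$$
\langle h,Qf\rangle=\langle Q^*h,f\rangle=-\langle1,f\rangle
\quad\text{for every $f$ vanishing on the diagonal.} \tag{4}
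$$

Take $f(x,y)$ to be the mean meeting time of two independent $q$-chains started from $(x,y)$. Then $Qf=-1$ wherever $h\ne0$, so (4) gives

$$
\langle h,1\rangle=\langle 1,f\rangle=t_{\rm meet}=1.
$$

### Step 2. The weights are nearly constant

On the diagonal $h$ attains its minimum, so $Q^*h\ge0$ there. Thus $Q^*h\ge-1$ everywhere, and

$$
e^{tQ^*}h-h=\int_0^te^{sQ^*}Q^*h\,ds\ge-t .
$$

Take the inner product with $h\ge0$ and put $h_0=h-1$, which has mean zero. This gives

$$
\|h_0\|^2-\langle e^{tQ}h_0,h_0\rangle=\langle h,\,h-e^{tQ^*}h\rangle\le t .
$$

The operator $e^{tQ}=q_t\otimes q_t$ has norm $\rho(t)$ on mean-zero functions. To see this, let $W$ be the space of mean-zero functions on $E$. The mean-zero functions on $E^2$ form the orthogonal sum of the invariant subspaces $W\otimes1$, $1\otimes W$ and $W\otimes W$, on which the norms are $\rho(t)$, $\rho(t)$ and $\rho(t)^2$.

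Therefore $(1-\rho(t))\|h_0\|^2\le t$ for all $t>0$, that is,

$$
\|h-1\|^2\le\tau. \tag{5}
$$

The diagonal alone contributes $\pi_{\rm diag}$ to the left side, so $\pi_{\rm diag}\le\tau$.

### Step 3. The test function

Define

$$
F(\xi)=\langle h,D_\xi\rangle=\sum_{x,y}\pi(x)\pi(y)\,h(x,y)\,\xi(x)\big(1-\xi(y)\big).
$$

Then $0\le F\le\langle h,1\rangle=1$. Since $h$ and $D_\xi$ vanish on the diagonal, (2) and (4) give the exact identity

$$
LF(\xi)=\langle h,QD_\xi\rangle=-\langle1,D_\xi\rangle=-H(\xi). \tag{6}
$$

Let $R=F-H$. By (1) and (6), $LR=\Gamma-H$. By Cauchy–Schwarz and (5),

$$
|R(\xi)|=|\langle h-1,D_\xi\rangle|\le\tfrac12\sqrt\tau\qquad\text{for every }\xi .
$$

Moreover $|LR|\le\Gamma+H=-L(H+F)$, and $0\le H+F\le\frac54$. So Dynkin's formula gives $\mathbb E\int_0^T|LR(\xi_s)|\,ds\le\frac54$. Now (3) yields

$$
\mathbb EV_T^2\le4\cdot\tfrac12\sqrt\tau\cdot\tfrac54\le3\sqrt\tau .
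$$

### Step 4. Comparison of $\tau$ with $1/g$ and $t_{\rm mix}$

If $q$ is reversible, then $\rho(t)=e^{-gt}$, so $\tau=1/g$.

In general, if $\pi(f)=0$, Cauchy–Schwarz gives

$$
\big(q_tf(x)\big)^2=\Big(\sum_y\big(q_t(x,y)-\pi(y)\big)f(y)\Big)^2
\le2d(t)\sum_y\big(q_t(x,y)+\pi(y)\big)f(y)^2 .
$$

Averaging over $x$ with respect to $\pi$ shows that $\rho(t)^2\le4d(t)$. Hence $\rho(t_{\rm mix})\le\sqrt{2/e}<7/8$, and $\tau\le8\,t_{\rm mix}$. ∎

## 4. Proof of Theorem 2

We use the following textbook facts.

* **Aldous's criterion** [1]. A sequence of $[0,1]$-valued càdlàg processes $Y^n$ is tight if $Y^n_{\sigma_n+\theta_n}-Y^n_{\sigma_n}\to0$ in probability for all uniformly bounded stopping times $\sigma_n$ and all positive constants $\theta_n\to0$.
* **Continuous limits** [9, Section 3.10]. If the jumps are bounded by constants tending to $0$, every limit in law has continuous paths. Convergence in $J_1$ to a continuous path is locally uniform.
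* **The Wright–Fisher diffusion** [9, 13]. For each initial law, it is the unique (in law) continuous $[0,1]$-valued process $Z$ for which $Z_t$ and $Z_t^2-B_t(Z)$ are martingales. As for any continuous martingale, its sums of squared increments along partitions of $[0,T]$ with mesh tending to $0$ converge in probability to its quadratic variation, here $B_T(Z)$.

By (1), $Y$ and $Y^2-A$ are martingales. So for bounded stopping times $\sigma\le\sigma'$,

$$
\mathbb E\big[(Y_{\sigma'}-Y_\sigma)^2\mid\mathcal F_\sigma\big]=\mathbb E\big[A_{\sigma'}-A_\sigma\mid\mathcal F_\sigma\big]. \tag{7}
$$

Since $dA_s=\Gamma(\xi_s)\,ds$, conditioning on $\mathcal F_s$ gives, for deterministic $a<b$,

$$
\mathbb E(A_b-A_a)^2=2\,\mathbb E\int_a^b(A_b-A_s)\,dA_s=2\,\mathbb E\int_a^b(Y_b-Y_s)^2\,dA_s . \tag{8}
$$

In particular, $\mathbb EA_T\le1$ and $\mathbb EA_T^2\le2$.

### (MF) implies (WF)

For fixed $t$, the variables $V_t$ are bounded in $L^2$. So (MF) gives $\mathbb E|V_t|\to0$.

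Let $\sigma_n\le T$ be stopping times, let $\theta_n\to0$ be positive, and fix $\delta>0$. Once $\theta_n\le\delta$, the interval $[\sigma_n,\sigma_n+\theta_n]$ lies in $[j\delta,(j+2)\delta]$ for some integer $0\le j\le T/\delta$. Since $A$ is nondecreasing and $H\le\frac14$, (7) gives

$$
\mathbb E(Y_{\sigma_n+\theta_n}-Y_{\sigma_n})^2\le\frac\delta2+\sum_{0\le j\le T/\delta}\mathbb E\big|V_{(j+2)\delta}-V_{j\delta}\big|\ \longrightarrow\ \frac\delta2 .
$$

As $\delta$ is arbitrary, Aldous's criterion gives tightness. The jumps of $Y$ are at most $\pi_{\max}\le\sqrt{\pi_{\rm diag}}\to0$, so every subsequential limit $Z$ is continuous.

Let $s<t$, and let $\Phi$ be a bounded continuous function of the values of the path at finitely many times in $[0,s]$. Then $\mathbb E[\Phi(Y)(Y_t-Y_s)]=0$ and

$$
\mathbb E\Big[\Phi(Y)\big(Y_t^2-B_t(Y)-Y_s^2+B_s(Y)\big)\Big]=\mathbb E\big[\Phi(Y)(V_t-V_s)\big]\to0 .
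$$

The path functionals on the left are bounded, and continuous at continuous paths. Hence $Z_t$ and $Z_t^2-B_t(Z)$ are martingales. Thus every subsequential limit is the Wright–Fisher diffusion whose initial law is the limit law of $Y_0$.

### (WF) implies (MF)

Fix $T$ and divide $[0,T]$ into $k$ equal intervals. Write $\Delta_i$ for the increment over the $i$th interval. For a $[0,1]$-valued path $y$, put

$$
S_k(y)=\sum_{i=1}^k(\Delta_iy)^2,\qquad
w_k(y)=\sup\big\{(y_t-y_s)^2:\ s,t\in[0,T],\ |t-s|\le T/k\big\}\le1 .
$$

Let $N=S_k(Y)-A_T$ and $w=w_k(Y)$. By (7), $N$ is the sum of the martingale differences $(\Delta_iY)^2-\Delta_iA$. Their orthogonality and (8) give

$$
\mathbb EN^2\le\sum_i\mathbb E\big[(\Delta_iY)^4+(\Delta_iA)^2\big]
\le\mathbb E\big[w\,(S_k(Y)+2A_T)\big]=\mathbb E[wN]+3\,\mathbb E[wA_T].
$$

Using $wN\le\frac12(w^2+N^2)$ and $\mathbb EA_T^2\le2$, we obtain

$$
\mathbb EN^2\le\mathbb Ew^2+6\sqrt2\,(\mathbb Ew^2)^{1/2}\le10\,(\mathbb Ew^2)^{1/2}.
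$$

Now $V_T=S_k(Y)-B_T(Y)-N$. The functionals $S_k$, $B_T$ and $w_k$ are continuous at continuous paths. So if $Y$ converges to a Wright–Fisher diffusion $Z$, then

$$
\limsup_{n\to\infty}\mathbb E\big[|V_T|\wedge1\big]
\le\mathbb E\big[|S_k(Z)-B_T(Z)|\wedge1\big]+\sqrt{10}\,\big(\mathbb E\,w_k(Z)^2\big)^{1/4}.
$$

Both terms tend to $0$ as $k\to\infty$, because $Z$ is continuous with quadratic variation $B(Z)$. This proves (MF). ∎

The proof of Theorem A is now complete.

## 5. Two complements

### 5.1 The new hypothesis is strictly weaker

Let $\ell=\lceil e^n\rceil$ and $E=\{1,\dots,n\}\times\{0,1\}^\ell$. Resample each coordinate independently at rate $1$: the first uniformly, and each of the others from the Bernoulli($\varepsilon$) law. This chain is reversible and $g=1$.

For fixed $n$, as $\varepsilon\to0$, $t_{\rm meet}$ tends to $(n-1)/2$, its value for the first coordinate alone. Indeed, the mean meeting times are continuous at $\varepsilon=0$ because the diagonal remains accessible from every state, and $\pi$ concentrates on states whose bits are all $0$. Choose $\varepsilon=\varepsilon_n>0$ so small that $t_{\rm meet}\sim n/2$ and $\ell\varepsilon\to0$. Then $\tau/t_{\rm meet}\to0$, so Corollary 3 applies.

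Condition (ii) fails, since $\pi_{\max}\sim1/n$ and $q_{\max}\sim e^n$ make its ratio tend to $2$.

Condition (i) also fails. Start with all bits equal to $1$. With probability at least $1-(1-e^{-n/2})^\ell\to1$, some bit equals $1$ at time $n/2$. This event has stationary probability at most $\ell\varepsilon\to0$. Hence $t_{\rm mix}\ge n/2$ for large $n$.

### 5.2 An exact criterion for reversible chains

In [6, Theorem 4.1], asymptotic exponentiality of $M$ is shown to be equivalent to convergence of the second moment of the density. For reversible chains, a change of weights in Section 3 shows that it is equivalent to convergence of the whole process.

**Theorem 4.** *Let the chains be reversible, and start the voter models from the Bernoulli product law of density $u\in(0,1)$. For any time scales, (WF) holds with the limit started at $u$ if and only if $M/\gamma$ converges in law to the exponential distribution of mean $1$.*

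*Proof.* Take $\gamma=1$. Let $K_t$ be the semigroup of the $Q$-chain killed on the diagonal, so that $\langle1,K_t1\rangle=\mathbb P(M>t)$.

The function $\phi_t=\mathbb ED_{\xi_t}$ vanishes on the diagonal. Off the diagonal, $\phi_0=u(1-u)$ and, by (2), $\partial_t\phi_t=Q\phi_t$. Hence $\phi_t=u(1-u)K_t1$ and

$$
\mathbb E[Y_t(1-Y_t)]=u(1-u)\,\mathbb P(M>t).
$$

For the Wright–Fisher diffusion started at $u$, the corresponding expectation is $u(1-u)e^{-t}$. This proves necessity.

Conversely, suppose that $\mathbb P(M>t)\to e^{-t}$ for all $t\ge0$. Then $\pi_{\rm diag}=\mathbb P(M=0)\to0$, so $Y_0\to u$ in probability. This time use the weights

$$
h=2\int_0^\infty e^{-t}K_t1\,dt .
$$

They vanish on the diagonal and satisfy $Qh=h-2$ off it. By reversibility $K_t$ is self-adjoint, so $\langle K_s1,K_t1\rangle=\mathbb P(M>s+t)$. Dominated convergence gives $\langle h,1\rangle\to1$ and $\langle h,h\rangle\to1$. Thus $\|h-1\|\to0$.

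Put $F(\xi)=\langle h,D_\xi\rangle$ and $R=F-H$, so that $\|R\|_\infty\le\frac12\|h-1\|\to0$. By (2) and $Q^*=Q$,

$$
LF(\xi)=\langle Qh,D_\xi\rangle=F(\xi)-2H(\xi).
$$

Therefore $\Gamma-H=LR-R$. In particular,

$$
\mathbb E\int_0^T|LR(\xi_s)|\,ds\le1+\frac T4+T\|R\|_\infty .
$$

By (3), $V_T=\int_0^T(LR-R)(\xi_s)\,ds\to0$ in $L^2$. Theorem 2 now gives (WF). ∎
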